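\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Ric{\mathrm{Ric}}
\def\Rm{\mathrm{Rm}}
\def\Vol{\operatorname{Vol}}
\def\diam{\operatorname{diam}}

\begin{document}

\title{Ricci flow on local covers and the volume rigidity of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that the Ricci flow turns Gromov--Hausdorff closeness into smooth closeness. If a closed manifold has Ricci curvature bounded from below and its local covers are close to balls in a smooth model, then after a short time they are close to the model in $C^m$, however collapsed the manifold may be. As an application, we prove the quantitative volume space form rigidity conjecture of Chen, Rong and Xu. We also show that, under a lower Ricci bound, the Ricci flow is continuous at smooth noncollapsed Gromov--Hausdorff limits, and that lower scalar curvature bounds pass to such limits.
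\end{abstract}

\section{Introduction}

Hamilton's Ricci flow \cite{H1},
$$\frac{\partial}{\partial t}g_t=-2\Ric_{g_t},$$
regularizes a Riemannian metric, and this makes it a natural tool in comparison geometry. If a manifold is close to a model space in a weak sense, one hopes that the flow will make it close to the model in a strong sense. Classical theorems can then determine its topology.

A basic weak condition is almost equality in Bishop's inequality. Let $V_H(\rho)$ be the volume of a ball of radius $\rho$ in the simply connected $n$-dimensional space form of curvature $H$. Cheeger and Colding \cite{CC2} proved that a closed manifold with $\Ric\ge n-1$ and volume close to that of the unit sphere is diffeomorphic to the sphere. Other space forms, such as lens spaces, can have arbitrarily small volume. To include them, Chen, Rong and Xu measure volume after unwinding the local topology. Let $B^*(x,\rho)$ denote the ball of radius $\rho$, centered at a lift of $x$, in the Riemannian universal cover of $B(x,\rho)$. They made the following conjecture \cite{CRX1,CRX2}.

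\begin{conj}[Quantitative volume space form rigidity]\label{conj}
Given $n$, $\rho$, $d$ and $H\in\{-1,0,1\}$, there is an $\epsilon>0$ with the following property. Let $(M^n,g)$ be closed, with
\begin{equation}\label{hyp}
\Ric\ge (n-1)H,\qquad \Vol B^*(x,\rho)\ge(1-\epsilon)V_H(\rho)\quad\text{for all }x\in M.
\end{equation}
If $H\ne1$, assume also that $\diam M\le d$. Then $M$ is diffeomorphic to a space form of curvature $H$, and its Gromov--Hausdorff distance from this space form tends to zero with $\epsilon$.
\end{conj}

The conjecture was proved in \cite{CRX1} under an additional noncollapsing assumption, and in \cite{CRX2} under an additional upper bound for the Ricci curvature. Later, Huang, Kong, Rong and Xu \cite{HKRX} and Huang and Wang \cite{HW} showed that the Ricci flow of such a manifold exists for a definite time and satisfies $|\Rm|\le\alpha/t$ with $\alpha$ small. Ma and Wang \cite{MW} used the flow to deform a manifold of almost maximal \emph{total} volume to the round sphere.

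The bound $\alpha/t$ is enough to deduce the case $H=0$. It does not suffice for $H=\pm1$, because it carries no information on the sign of the curvature. To our knowledge these two cases have remained open. We shall settle them by showing that the curvature of the flow approximates that of the model. The result holds for any model of \emph{bounded geometry}, by which we mean a complete manifold with positive injectivity radius on which the curvature and each of its covariant derivatives are bounded.

\begin{defn}\label{model}
A closed manifold $(M^n,g)$ is \emph{$(\epsilon,\rho)$-modelled} on $(N^n,h)$ if for every $x\in M$ the following data exist.
\begin{enumerate}[(1)]
\item A Riemannian manifold $U$, possibly incomplete, a local isometry $\pi:U\to M$, and a point $\hat x\in\pi^{-1}(x)$ such that $\overline B(\hat x,\rho)$ is compact.
\item A map $\psi:B(\hat x,\rho)\to N$ which changes distances by at most $\epsilon$, and such that the $\epsilon$-neighborhood of its image contains $B_h(y,\rho/2)$, where $y=\psi(\hat x)$.
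\end{enumerate}
We call $U$ a \emph{local cover} at $x$.
\end{defn}

The Ricci flow $g_t$ starting from $g$ lifts to every local cover, and we denote the lift by $g_t$ as well. Our main estimate is the following.

\begin{thm}\label{smooth}
Let $(N^n,h)$ have bounded geometry and let $\rho,\Lambda>0$. There is an $r>0$, and for every $m\ge2$ there are $C,T>0$, with the following property. For every $t\in(0,T]$ there is an $\epsilon>0$ such that, if $(M^n,g)$ satisfies $\Ric\ge-\Lambda$ and is $(\epsilon,\rho)$-modelled on $N$, then its Ricci flow exists on $[0,T]$. Moreover, for every $x\in M$ there is an embedding $\varphi:B_h(y,r)\to U$ with $\hat x\in\varphi(B_h(y,r/2))$ and
\begin{equation}\label{main}
\|\varphi^*g_t-h\|_{C^m(B_h(y,r))}\le Ct.
\end{equation}
\end{thm}

This is already of interest when $U=M$. Gromov \cite{G2} and Bamler \cite{B} proved that lower bounds for the scalar curvature are preserved by $C^0$ convergence of metrics. They are not preserved by Gromov--Hausdorff convergence, even if the limit is smooth \cite{LT}. We show that a lower Ricci bound restores the conclusion.

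\begin{thm}\label{continuity}
Let $(M_i^n,g_i)$ be closed manifolds with $\Ric\ge-\Lambda$ which converge in the Gromov--Hausdorff sense to a closed smooth manifold $(N^n,h)$. Let $h_t$, $t\in[0,T_h)$, be the maximal Ricci flow starting from $h$. Then, for large $i$, there are diffeomorphisms $F_i:N\to M_i$ such that $F_i^*g_{i,t}\to h_t$ smoothly on compact subsets of $N\times(0,T_h)$. Moreover,
$$\min_N R_h\ge\limsup_{i\to\infty}\,\min_{M_i}R_{g_i}.$$
\end{thm}

Taking $N$ to be a space form, we obtain Conjecture \ref{conj}, together with a pinching statement which needs no diameter bound.

\begin{thm}\label{rigidity}
Let $n\ge2$, $H\in\{-1,0,1\}$ and $\rho,\eta,d>0$, and let $(M^n,g)$ be a closed manifold satisfying \eqref{hyp}.
\begin{enumerate}[(1)]
\item If $\epsilon\le\epsilon(n,\rho,\eta)$, then $M$ carries a metric $g'$ with sectional curvature in $[H-\eta,H+\eta]$ and with $|d_{g'}-d_g|\le\eta(1+d_g)$.
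\item If $H=1$ and $\epsilon\le\epsilon(n,\rho,\eta)$, or if $\diam M\le d$ and $\epsilon\le\epsilon(n,\rho,\eta,d)$, then $M$ carries a metric $g''$ of constant curvature $H$ with $|d_{g''}-d_g|\le\eta$.
\end{enumerate}
In particular, Conjecture \ref{conj} is true.
\end{thm}

Our starting point is an idea of Cheng and Zhang \cite{CZ}. They bound Perelman's reduced volume from below by inserting $e^{-\ell/2}$, where $\ell$ is the reduced distance, into the logarithmic Sobolev inequality of the initial metric. This requires only that minimal $\mathcal L$-geodesics stay in a compact set. Local covers are incomplete, but a sublevel set of $\ell$ has exactly this property. A truncated version of their argument shows that the lifted flow becomes Euclidean under every parabolic blow-up at the initial time. The resulting curvature and distance bounds (Proposition \ref{pseudo}) are essentially known from \cite{HKRX,HW}, and the volume argument which we use for distances appears in similar form there.

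We then use these blow-ups to control coordinates which solve the heat equation. Such coordinates were used by Deruelle, Schulze and Simon \cite{DSS} to study flows coming out of metric spaces, assuming a lower Ricci bound \emph{along the flow}. Here the Ricci curvature is bounded from below only at time zero.

\section{Preliminaries}

In this section, we state the known results on which the proofs depend. Manifolds are connected but need not be complete. We write $d_t$, $B_t$ and $\mu_t$ for the distance, the balls and the volume measure of $g_t$. We put $\Box=\partial_t-\Delta_{g_t}$, and $\omega_n$ is the volume of the Euclidean unit ball. We say that an open set is \emph{$\delta$-isoperimetric} if every compact regular domain $\Omega$ in it satisfies
$$\operatorname{Area}(\partial\Omega)^n\ge(1-\delta)n^n\omega_n\Vol(\Omega)^{n-1}.$$

\begin{thm}\label{comparison}
For every $\delta>0$ there is a $\xi=\xi(n,\delta)>0$ such that the following hold whenever $\overline B(p,1)$ is a compact ball in an $n$-manifold.
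\begin{enumerate}[(1)]
\item {\rm(Colding \cite{Co})} If $\Ric\ge-\xi$ and $B(p,1)$ is $\xi$-close to the Euclidean unit ball in the Gromov--Hausdorff sense, then $\Vol B(p,1)\ge(1-\delta)\omega_n$.
\item {\rm(Cavalletti--Mondino \cite{CM})} If $\Ric\ge-\xi$ and $\Vol B(p,1)\ge(1-\xi)\omega_n$, then $B(p,\xi)$ is $\delta$-isoperimetric.
\item {\rm(Cheeger--Colding \cite{CC1,CC2}; see also \cite{CRX1})} If $\Ric\ge(n-1)H$ with $|H|\le1$, and $\Vol B(p,1)\ge(1-\xi)V_H(1)$, then $B(p,\frac14)$ is $\delta$-close, in the pointed Gromov--Hausdorff sense, to a ball of the same radius in the simply connected space form of curvature $H$.
\end{enumerate}
\end{thm}

The next inequality follows from the Euclidean one by symmetrization; see \cite[Chapter 22]{RFV3} and \cite[Theorem 2.1]{CZ}.

\begin{thm}[Logarithmic Sobolev inequality]\label{lsi}
Let $w\not\equiv0$ be a Lipschitz function with compact support in a $\delta$-isoperimetric set, and put $\mathfrak m=(4\pi)^{-n/2}\int w^2d\mu$. Then
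$$\int\left(4|\nabla w|^2-w^2\log w^2-nw^2\right)d\mu\ge\big(\log(1-\delta)-\log\mathfrak m\big)\int w^2d\mu.$$
\end{thm}

Finally, we need two distance estimates. The first is the shrinking balls lemma \cite[Corollary 3.3]{ST}. The second is \cite[Lemma 8.3(a)]{P} where $d_t\ge\sqrt t$, and follows from the Laplacian comparison theorem where $d_t\le\sqrt t$.

\begin{lem}\label{distance}
There is a $\beta=\beta(n)$ with the following property. Let $g_t$ be a Ricci flow with $|\Rm|\le1/t$, and let $\overline B_0(p,a)$ be compact. If $d_t(p,q)+\beta\sqrt t<a$, then
\begin{equation}\label{shrink}
d_s(p,q)+\beta\sqrt s\le d_t(p,q)+\beta\sqrt t\qquad\text{for all }s\in[0,t].
\end{equation}
At such a point $(q,t)$ with $t>0$ we also have, in the barrier sense,
\begin{equation}\label{boxd}
\Box\, d_t^2(p,\cdot)\ge-C(n)\left(1+d_t(p,\cdot)/\sqrt t\right).
\end{equation}
\end{lem}

\section{Perelman's $\mathcal L$-geometry on incomplete Ricci flows}

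In this section, we localize the reduced volume estimate of \cite{CZ}. We call a smooth Ricci flow $(U^n,g_t)_{t\in[0,1]}$ \emph{$\delta$-regular at $x$} if, with $A=1/\delta$,
\begin{enumerate}[(a)]
\item $\overline B_0(x,A)$ is compact and $B_0(x,A)$ is $\delta$-isoperimetric for $g_0$;
\item $|\Rm|\le1/t$ and $R\ge-\delta$ on $U\times(0,1]$.
\end{enumerate}
We fix such a flow, with $\delta$ small in terms of $n$. Throughout this section $C$ depends only on $n$.

\subsection{Confinement of $\mathcal L$-geodesics}
For a curve $\gamma:[0,\tau]\to U$ with $\gamma(0)=x$ and $\tau\le1$, put
$$\mathcal L(\gamma)=\int_0^\tau\sqrt s\left(R_{g_{1-s}}(\gamma(s))+|\gamma'(s)|^2_{g_{1-s}}\right)ds,\qquad \ell(q,\tau)=\frac1{2\sqrt\tau}\inf_{\gamma(\tau)=q}\mathcal L(\gamma).$$
By (b) we have $\ell\ge-1$. Define
$$\mathcal O_\tau=\{q:2\sqrt\tau\,\ell(q,\tau)<A\},\qquad \mathcal V(\tau)=\int_{\mathcal O_\tau}(4\pi\tau)^{-\frac n2}e^{-\ell(\cdot,\tau)}d\mu_{1-\tau}.$$

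\begin{lem}\label{confine}
If $\mathcal L(\gamma)\le\lambda$ with $0\le\lambda\le A$, then for all $s\in[0,\tau]$,
\begin{equation}\label{conf}
d_{1-s}(x,\gamma(s))+\beta\sqrt{1-s}\le\beta+\sqrt{2(\lambda+1)}\le A/2.
\end{equation}
In particular, $\gamma$ stays in the compact set $\overline B_0(x,A/2)$, and
\begin{equation}\label{quadratic}
\ell(\cdot,\tau)\ge\tfrac18d_{1-\tau}^2(x,\cdot)-C\qquad\text{on }\mathcal O_\tau.
\end{equation}
\end{lem}

\begin{proof}
By (b), $\int_0^\tau\sqrt s|\gamma'|^2ds\le\lambda+1$. The Cauchy--Schwarz inequality then gives $\int_0^\tau|\gamma'|ds\le\sqrt{2(\lambda+1)}$. Let $f(s)$ be the left side of \eqref{conf}, so that $f(0)=\beta$. As long as $f<A$, inequality \eqref{shrink} shows that the upper right derivative of $f$ is at most $|\gamma'|$. This proves \eqref{conf}. Using \eqref{shrink} again, we get $d_0(x,\gamma(s))\le f(s)\le A/2$. Finally, letting $\lambda$ decrease to $2\sqrt\tau\max\{\ell,0\}$ gives \eqref{quadratic}.
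\end{proof}

Thus every point of $\mathcal O_\tau$ is reached by a minimal $\mathcal L$-geodesic, and all these geodesics lie in one compact set. This is a local form of the $\mathcal L$-completeness of \cite{CZ}. Perelman's computations involve only a neighborhood of the minimal geodesics, so the following facts hold with their usual proofs; see \cite[\S7]{P}, \cite{Y}, \cite[Chapter 6]{MT} and \cite[\S3.1]{CZ}.

\begin{thm}\label{facts}
Put $L=A/4$.
\begin{enumerate}[(1)]
\item The set $\mathcal O_\tau$ is open, $\ell(\cdot,\tau)$ is locally Lipschitz on it, and $\min\ell(\cdot,\tau)\le n/2$. The set $\{\ell(\cdot,1)\le L\}$ is a compact subset of $\mathcal O_1$.
\item On $\mathcal O_1$, the function $\ell=\ell(\cdot,1)$ satisfies $2\Delta\ell-|\nabla\ell|^2+R+\ell-n\le0$ in the sense of distributions, with respect to $g_0$.
\item For every $\tau\in(0,1]$,
$$\mathcal V(\tau)\ge\int_{\{\ell(\cdot,1)<L\}}(4\pi)^{-\frac n2}e^{-\ell(\cdot,1)}d\mu_0.$$
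\end{enumerate}
\end{thm}

Part (3) is the pointwise monotonicity of the weighted $\mathcal L$-Jacobian. Here one uses that, by (b), the initial segments of a minimal geodesic ending in $\{\ell(\cdot,1)<L\}$ have $\mathcal L$-energy less than $2L+1<A$.

\subsection{The reduced volume}
We now test Theorem \ref{lsi} with a truncation of $e^{-\ell/2}$.

\begin{lem}\label{volume}
For every $\tau\in(0,1]$ we have $\log\mathcal V(\tau)\ge\log(1-\delta)-\delta-Ce^{-L/2}$.
\end{lem}

\begin{proof}
We work at time zero and write $\ell=\ell(\cdot,1)$. Put
$$v=e^{-\ell/2},\qquad a=e^{-L/2},\qquad w=(v-a)_+.$$
By Theorem \ref{facts}(1), $w$ is a nonzero Lipschitz function with compact support in $\mathcal O_1\subset B_0(x,A)$. Testing Theorem \ref{facts}(2) with $vw$ gives
$$4\int|\nabla w|^2\le\int(n-\ell-R)vw\le\int(n+\delta-\ell)(w^2+aw).$$
Where $w>0$ we have $-\log w^2=\ell+2\log(1+a/w)\le\ell+2a/w$. Hence
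$$\int\left(4|\nabla w|^2-w^2\log w^2-nw^2\right)\le\delta\int w^2+a\int(n+3-\ell)w.$$
The last integrand is nonpositive where $\ell\ge n+3$. Where $\ell<n+3$, we have $w\ge C^{-1}$ and $\ell\ge-1$, so it is at most $Cw^2$. The right side is therefore at most $(\delta+Ca)\int w^2$, and Theorem \ref{lsi} yields
$$\log\mathfrak m\ge\log(1-\delta)-\delta-Ca.$$
Since $w\le v$, Theorem \ref{facts}(3) gives $\mathcal V(\tau)\ge\mathfrak m$.
\end{proof}

\begin{prop}\label{euclid}
Let $(U_j,g_{j,t})$ be $\delta_j$-regular at $x_j$, where $\delta_j\to0$. Then $(U_j,g_{j,t},x_j)_{t\in(0,1]}$ converges to the static Euclidean space in the smooth Cheeger--Gromov--Hamilton sense.
\end{prop}

\begin{proof}
Fix $\tau\in(0,1)$. By Lemma \ref{volume}, $\liminf_j\mathcal V_j(\tau)\ge1$. The curvature at time $1-\tau$ is uniformly bounded, so the volumes of balls grow at most exponentially. By \eqref{quadratic}, the part of $\mathcal V_j(\tau)$ coming from outside $B_{1-\tau}(x_j,a)$ tends to zero as $a\to\infty$, uniformly in $j$.

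The integrand is bounded, so some ball of fixed radius about $x_j$ has volume bounded from below. By \cite{CGT}, the injectivity radius at $x_j$ is bounded from below. Hamilton's compactness theorem \cite{H2} now gives a subsequential limit on $(0,1]$, which is complete and satisfies $|\Rm|\le1/t$.

On balls of fixed radius, $\ell_j(\cdot,\tau)$ is uniformly bounded, and by \eqref{conf} the minimal geodesics stay in a ball of fixed radius. Hence $\ell_j(\cdot,\tau)$ converges locally uniformly to the reduced distance of the limit. Together with the tail estimate above, this shows that the limit has reduced volume at least $1$ at $\tau$. By the equality case of Perelman's monotonicity \cite{P,Y}, it is the static Euclidean space on $[1-\tau,1]$. Since $\tau$ and the subsequence were arbitrary, the proposition follows.
\end{proof}

\section{Pseudolocality on local covers}

In this section and the next we fix $N$, $\rho$ and $\Lambda$, and all constants may depend on them. Every closed manifold under consideration satisfies $\Ric\ge-\Lambda$ and is $(\epsilon,\rho)$-modelled on $N$. By the maximum principle, its Ricci flow satisfies $R\ge-n\Lambda$.

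Small balls of $N$ are uniformly close to Euclidean balls after rescaling. Hence Theorem \ref{comparison}(1)(2) has the following consequence. For every $\delta>0$ there is an $r_\delta>0$ such that, if $\epsilon$ is small enough in terms of $\delta$, then
\begin{equation}\label{iso}
B_0(p,r_\delta)\text{ is }\delta\text{-isoperimetric for all }p\in B_0(\hat x,\rho/4)
\end{equation}
in every local cover.

By a \emph{blow-up sequence} we mean the following data: manifolds $M_j$ with $\epsilon_j\to0$; times $t_j\to0$ such that the flow of $M_j$ exists on $[0,t_j]$ with $|\Rm|\le1/t$; and local covers $(U_j,\hat x_j)$, equipped with the rescaled flows $t_j^{-1}g_{j,t_js}$, $s\in[0,1]$. Let $p_j$ be points of the unscaled balls $B_0(\hat x_j,\rho/4)$. By \eqref{iso}, the rescaled flows are $\delta_j$-regular at $p_j$ for some $\delta_j\to0$. So Proposition \ref{euclid} applies at $p_j$.

\begin{lem}\label{distortion}
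Consider a blow-up sequence, and let $p_j,q_j$ be points of the unscaled balls $B_0(\hat x_j,\rho/4)$. If the rescaled distances $d_0(p_j,q_j)$ are bounded, then
$$\sup_{s\in[0,1]}|d_s(p_j,q_j)-d_0(p_j,q_j)|\to0.$$
\end{lem}

\begin{proof}
All quantities refer to the rescaled flows. Fix $a>0$ and $\sigma\in(0,1)$. By Proposition \ref{euclid}, $d_s(p_j,\cdot)-d_1(p_j,\cdot)\to0$ uniformly on $B_1(p_j,a)$ for $s\in[\sigma,1]$. By \eqref{shrink}, $d_0\le d_\sigma+\beta\sqrt\sigma$ there. Since $\sigma$ is arbitrary,
\begin{equation}\label{include}
B_1(p_j,a)\subset B_0(p_j,a+o(1)).
\end{equation}
The same holds at $q_j$.

Pass to a subsequence with $d_0(p_j,q_j)\to a$, and suppose that $d_1(p_j,q_j)\ge a+2\kappa$ for some $\kappa>0$. The balls $B_1(p_j,a+\kappa)$ and $B_1(q_j,\kappa)$ are then disjoint, and by \eqref{include} both lie in $B_0(p_j,a+\kappa+o(1))$. The lower bound for the scalar curvature gives $\mu_1\le e^{\delta_j}\mu_0$. Applying Proposition \ref{euclid} at time $1$ and Bishop's inequality at time $0$, we obtain
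$$\omega_n(a+\kappa)^n+\omega_n\kappa^n\le\omega_n(a+\kappa)^n,$$
which is absurd. Together with \eqref{include}, this proves $d_1(p_j,q_j)-d_0(p_j,q_j)\to0$.

The claim now follows for $s\in[\sigma,1]$. For $s\le\sigma$, inequality \eqref{shrink} gives $d_0-\beta\sqrt\sigma\le d_s\le d_\sigma+\beta\sqrt\sigma$. Letting $\sigma\to0$ completes the proof.
\end{proof}

\begin{prop}\label{pseudo}
For every $\eta\in(0,1]$ there is a $t_\eta>0$ such that, if $\epsilon\le t_\eta$, then the Ricci flow of $M$ exists on $[0,t_\eta]$ and satisfies
\begin{equation}\label{pl}
|\Rm|\le\frac\eta t,\qquad d_0-\beta\sqrt t\le d_t\le d_0+\eta(d_0+\sqrt t).
\end{equation}
The distance estimate holds on $M$, and also on the ball $B_0(\hat x,\rho/16)$ of every local cover.
\end{prop}

\begin{proof}
Let $T^*>0$ be the supremum of the times up to which the flow exists and satisfies $|\Rm|\le1/t$. If $T^*$ is finite, then the flow extends past $T^*$, and $|\Rm|(x,T^*)=1/T^*$ at some point $x$, because $M$ is closed. Suppose that $T_j^*\to0$ along a sequence with $\epsilon_j\to0$. Then $t_j=T_j^*$ and the local covers at these points form a blow-up sequence whose rescaled curvature at $(\hat x_j,1)$ has norm $1$. This contradicts Proposition \ref{euclid}. So $T^*$ is bounded from below when $\epsilon$ is small. A second application of Proposition \ref{euclid} gives $t|\Rm|\le\eta$ when $t$ and $\epsilon$ are small.

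The lower bound for $d_t$ is \eqref{shrink}. By Lemma \ref{distortion}, for small $t$ and $\epsilon$ we have $d_t(p,q)\le d_0(p,q)+\eta\sqrt t$ whenever $p,q\in B_0(\hat x,\rho/4)$ and $d_0(p,q)\le\sqrt t$. Now divide a minimal $g_0$-geodesic of length $d_0$ into at most $1+d_0/\sqrt t$ pieces of length at most $\sqrt t$, and add up. On $M$, each piece is first lifted to the local cover at its initial point.
\end{proof}

\section{Smooth approximation of the model}

In this section, we prove Theorem \ref{smooth}. Choose $r_0\le\rho/100$ so small that, for every $y\in N$, the ball $B_h(y,10r_0)$ is convex and normal coordinates $z$ are defined on it, with
$$\tfrac23\delta_{ab}\le h_{ab}\le\tfrac32\delta_{ab}.$$
All derivatives of $h_{ab}$ are bounded independently of $y$. We use $z$ to identify $B_h(y,a)$ with the Euclidean ball $D_a$.

\subsection{Coordinates solving the heat equation}
Let $T$ be a small constant, which we shall decrease several times, and assume $\epsilon\le T$. In particular, \eqref{pl} holds on $(0,T]$ with $\eta=1$. Fix a local cover $(U,\hat x,\psi)$. Averaging $z\circ\psi$ with a partition of unity subordinate to balls of radius $\epsilon$, we obtain a smooth map $Z^0:B_0(\hat x,5r_0)\to\R^n$ with
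\begin{equation}\label{initial}
|Z^0-z\circ\psi|\le4\epsilon.
\end{equation}
Choose a smooth domain $\Omega$ with $\overline B_0(\hat x,3r_0)\subset\Omega\subset B_0(\hat x,4r_0)$. Let $Z:\overline\Omega\times[0,T]\to\R^n$ solve
$$\Box Z=0,\qquad Z=Z^0\ \text{ on the parabolic boundary},$$
and write $Z_t=Z(\cdot,t)$.

\begin{lem}\label{barrier}
For $p,q\in\Omega$ and $t\in[0,T]$,
$$|Z_t(q)-Z^0(p)|\le C\big(d_t(p,q)+\sqrt t+\epsilon\big).$$
\end{lem}

\begin{proof}
Write $d=d_t(p,\cdot)$. By \eqref{pl}, $d\le17r_0$ on $\overline\Omega$, so Lemma \ref{distance} applies there. By \eqref{boxd} and the concavity of the square root, $\Box\sqrt{d^2+t}\ge-C/\sqrt t$. Hence, for a large constant $C'$, the function
$$b=2\sqrt{d^2+t}+C'\sqrt t+10\epsilon$$
satisfies $\Box b\ge0$ in the barrier sense. On the parabolic boundary, \eqref{initial} and \eqref{pl} give
$$|Z-Z^0(p)|\le2d_0(p,\cdot)+10\epsilon\le b.$$
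Apply the maximum principle to $\langle Z-Z^0(p),e\rangle-b$ for every unit vector $e\in\R^n$.
\end{proof}

Let $\epsilon\le t\le T$ and $p\in\overline B_0(\hat x,2r_0)$. By Lemma \ref{barrier}, the oscillation of $Z$ on $B_t(p,\sqrt t)\times[t/2,t]$ is at most $C\sqrt t$. Shi's estimates \cite{Sh} and the interior estimates for the heat equation therefore give
\begin{equation}\label{derivs}
|\nabla^lZ|(p,t)\le C_l\,t^{(1-l)/2},\qquad l\ge1.
\end{equation}

\begin{lem}\label{almost}
For every $\eta>0$ there is an $s_\eta\in(0,T]$ such that, if $\epsilon\le t\le s_\eta$ and $p\in\overline B_0(\hat x,2r_0)$, then
\begin{enumerate}[(1)]
\item $|Z_t(p)-Z^0(p)|\le\eta\sqrt t$;
\item $(1-\eta)g_t\le Z_t^*h\le(1+\eta)g_t$ at $p$;
\item $Z_t$ is injective on $B_0(p,\sqrt t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise there is a blow-up sequence with $\epsilon_j\le t_j\to0$, and points $p_j$ at which one of the conclusions fails. By Proposition \ref{euclid}, there are embeddings $\Phi_j$ of larger and larger balls of $\R^n$ into $U_j$, with $\Phi_j(0)=p_j$, under which the rescaled flows converge to the Euclidean metric for $s\in(0,1]$. By Lemma \ref{distortion}, the rescaled distances satisfy
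\begin{equation}\label{limitd}
d_s(\Phi_j(\xi),\Phi_j(\xi'))\to|\xi-\xi'|
\end{equation}
locally uniformly in $\xi,\xi'$ and uniformly in $s\in[0,1]$. Moreover, the image under $\Phi_j$ of the ball of radius $2$ contains the rescaled ball $B_0(p_j,1)$. Put
$$W_j(\xi,s)=t_j^{-1/2}\left(Z(\Phi_j(\xi),t_js)-Z^0(p_j)\right).$$

After passing to a subsequence, the matrices $h_{ab}(Z^0(p_j))$ converge to an inner product $h_\infty$. Since $\epsilon_j/\sqrt{t_j}\to0$, Definition \ref{model}, \eqref{initial} and \eqref{limitd} give
$$|W_j(\xi,0)-W_j(\xi',0)|_{h_\infty}\to|\xi-\xi'|$$
locally uniformly. So a subsequence of $W_j(\cdot,0)$ converges locally uniformly to a distance-preserving map $I:\R^n\to(\R^n,h_\infty)$ with $I(0)=0$. Such a map is a linear isometry.

Lemma \ref{barrier} with $q=p=\Phi_j(\xi)$ gives $|W_j(\xi,s)-W_j(\xi,0)|\le C\sqrt s+o(1)$. Hence a further subsequence converges smoothly on compact subsets of $\R^n\times(0,1]$ to a solution $W$ of the Euclidean heat equation with $|W-I|\le C\sqrt s$. Then $W-I$ is a bounded solution with zero initial value, so $W\equiv I$. Thus $W_j(\cdot,1)\to I$ in $C^1_{\rm loc}$, and all three conclusions hold for large $j$. This is a contradiction.
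\end{proof}

Decrease $T$ so that Lemma \ref{almost} holds on $[\epsilon,T]$ with $\eta=1/10$. Then $Z_t$ is a local diffeomorphism on $B_0(\hat x,2r_0)$. It is also injective there. Indeed, if $Z_t(p)=Z_t(q)$, then (1) and \eqref{initial} give $d_0(p,q)<\sqrt t$, so $p=q$ by (3). Furthermore,
\begin{equation}\label{radius}
\big||Z_t(p)|-d_0(\hat x,p)\big|\le\sqrt t\le r_0/10.
\end{equation}
Thus the intersection of $Z_t(B_0(\hat x,2r_0))$ with $D_{r_0}$ is nonempty, open and closed in $D_{r_0}$. We obtain a smooth family of embeddings
$$\varphi_t=Z_t^{-1}:D_{r_0}\to U,\qquad t\in[\epsilon,T].$$

\subsection{Comparison with the model}
Let $G=(G^{ab})$ be the inverse matrix of $\varphi_t^*g_t$, so that $G^{ab}\circ Z=\langle\nabla Z^a,\nabla Z^b\rangle$. Along the Ricci flow, Bochner's formula reads
$$\Box\langle\nabla Z^a,\nabla Z^b\rangle=-2\langle\nabla^2Z^a,\nabla^2Z^b\rangle.$$
Since $\Box Z=0$, the operator $\Box$ becomes $\mathcal P=\partial_t-G^{cd}\partial_c\partial_d$ in the coordinates $Z$. Also $\nabla^2Z^a=-\Gamma^a_{cd}\,dZ^c\otimes dZ^d$. Therefore
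\begin{equation}\label{system}
\partial_tG=G^{cd}\partial_c\partial_dG+Q(G,\partial G)\qquad\text{on }D_{r_0}\times[\epsilon,T],
\end{equation}
where $Q$ depends only on $n$, is smooth in $G$, and is quadratic in $\partial G$. By \eqref{derivs} and Lemma \ref{almost}(2),
\begin{equation}\label{Gbounds}
|\partial^lG|\le C_l\,t^{-l/2},\qquad |G-h^{-1}|\le\theta(t),
\end{equation}
where $\theta(t)\to0$ as $t\to0$. The function $\theta$ does not depend on $M$, $x$ or $\epsilon$.

The second estimate in \eqref{Gbounds} has no rate. The equation improves it as follows. For an integer $k\ge1$, solve \eqref{system} formally in powers of $t$ with initial value $h^{-1}$. This gives a polynomial
$$\bar G=h^{-1}+tG_1+\dots+t^kG_k$$
which satisfies \eqref{system} up to an error of size at most $Ct^k$. All derivatives of its coefficients are bounded in terms of $N$ and $k$.

\begin{lem}\label{decay}
For every $k$ there are $C,T>0$ such that
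$$|G-\bar G|\le C\big(t^k+\theta(\epsilon)+\epsilon\big)\qquad\text{on }D_{r_0/2}\times[\epsilon,T].$$
\end{lem}

\begin{proof}
Put $E=G-\bar G$. Taking $T$ small, we may assume that the eigenvalues of $G$ and $\bar G$ lie in $[\frac12,2]$. Subtracting the two equations gives
$$|\mathcal PE|\le c_n|\partial E|^2+C\big(|E|+|\partial E|+t^k\big),$$
where $c_n\ge1$ depends only on $n$. By \eqref{Gbounds}, we may also assume that $|E|\le1/(4c_n)$. Then
$$\mathcal P|E|^2\le-|\partial E|^2+2|E||\mathcal PE|\le C_1\big(|E|^2+t^{2k}\big).$$
Hence $u=e^{-C_1t}|E|^2-C_1t^{2k+1}$ satisfies $\mathcal Pu\le0$ and $u\le1$. At time $\epsilon$ we have $u\le\theta_1^2$, where $\theta_1=\theta(\epsilon)+C\epsilon$.

Fix $z_0\in D_{r_0/2}$, and put $K=4n+16k$ and $\zeta=|z-z_0|^2+Kt$. Then
$$\mathcal P\zeta^{2k}\ge2k\,\zeta^{2k-1}\big(K-4n-8(2k-1)\big)\ge0.$$
The function $\theta_1^2+(3/r_0)^{4k}\zeta^{2k}$ dominates $u$ on the parabolic boundary of the cylinder $\{|z-z_0|\le r_0/3\}\times[\epsilon,T]$. By the maximum principle, $u(z_0,t)\le\theta_1^2+Ct^{2k}$, and the lemma follows.
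\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Put $r=r_0/4$ and $k=(m+2)^2$, and let $T$ be as in Lemma \ref{decay}. Given $t\in(0,T]$, choose $\epsilon\le t$ so small that $\theta(\epsilon)+\epsilon\le t^k$. At time $t$, Lemma \ref{decay} and \eqref{Gbounds} give
$$|E|\le Ct^k,\qquad|\partial^{m+1}E|\le Ct^{-(m+1)/2}\qquad\text{on }D_{r_0/2}.$$
For $l\le m$ and $0<\sigma\le\min\{r,1\}$, we have the interpolation inequality
$$\sup_{D_r}|\partial^lE|\le C\Big(\sigma^{-m}\sup_{D_{2r}}|E|+\sigma\sup_{D_{2r}}|\partial^{m+1}E|\Big).$$
Taking $\sigma=t^{(m+3)/2}$, which is allowed if $T$ is small, we find $\|E\|_{C^m(D_r)}\le Ct$. Since also $\|\bar G-h^{-1}\|_{C^m(D_r)}\le Ct$, estimate \eqref{main} holds with $\varphi=\varphi_t$. Finally, \eqref{radius} gives $|Z_t(\hat x)|\le r_0/10<r/2$.
\end{proof}

\section{Continuity of the flow and rigidity of space forms}

Both applications start from the same diagonal argument. Let $(M_i,g_i)$ satisfy $\Ric\ge-\Lambda$ and be $(\epsilon_i,\rho)$-modelled on $N$, with $\epsilon_i\to0$. By Theorem \ref{smooth} and Proposition \ref{pseudo}, we can choose $t_i\to0$ and $m_i\to\infty$ slowly enough that the metrics $g_i'=g_{i,t_i}$ satisfy
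\begin{equation}\label{diag}
\|\varphi^*g_i'-h\|_{C^{m_i}}\le1/m_i,\qquad|d_{g_i'}-d_{g_i}|\le o(1)(1+d_{g_i}).
\end{equation}
The first estimate holds in the local cover at every point of $M_i$.

\begin{proof}[Proof of Theorem \ref{continuity}]
Taking $U=M_i$, we see that $M_i$ is $(\epsilon_i,1)$-modelled on $N$ with $\epsilon_i\to0$. Here each $\varphi$ is an embedding into $M_i$ itself. So by \eqref{diag} the metrics $g_i'$ have uniformly bounded geometry, and they converge to $(N,h)$ in the Gromov--Hausdorff sense. By the Cheeger--Gromov compactness theorem, there are diffeomorphisms $F_i:N\to M_i$ such that $F_i^*g_i'\to h$ smoothly.

On a closed manifold the Ricci flow depends continuously on its initial metric in the smooth topology. Hence $F_i^*g_{i,t_i+t}\to h_t$ smoothly on compact subsets of $N\times[0,T_h)$. Since $t_i\to0$, the first assertion follows. The minimum of the scalar curvature is nondecreasing along the flow, so
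$$\min R_{g_i}\le\min R_{g_i'}\to\min R_h.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
It suffices to prove the conclusions for large $i$, along a subsequence of an arbitrary sequence $(M_i,g_i)$ satisfying \eqref{hyp} with $\epsilon\to0$. Let $N$ be the simply connected space form of curvature $H$, and put $\rho'=\frac12\min\{\rho,1\}$. In the universal cover of $B(x,\rho)$, the closed ball of radius $\rho'$ about a lift of $x$ is compact. By the Bishop--Gromov inequality, its volume is at least $(1-\epsilon)V_H(\rho')$. After rescaling, Theorem \ref{comparison}(3) shows that $M_i$ is $(\epsilon_i,\rho'/4)$-modelled on $N$, with $\epsilon_i\to0$.

By \eqref{diag}, the sectional curvatures of $g_i'$ converge uniformly to $H$, and each covariant derivative of the curvature converges uniformly to zero. This proves (1). For (2), note that the diameters of $g_i$ and $g_i'$ are bounded, by assumption or by Myers' theorem. In particular, $d_{g_i'}-d_{g_i}\to0$ uniformly. We distinguish three cases.

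\medskip
\noindent\emph{The case $H=1$.} Lift $g_i'$ to the universal cover $\widetilde M_i$. Its diameter is bounded by Myers' theorem, and its injectivity radius is bounded from below by Klingenberg's theorem. A subsequence therefore converges smoothly to the unit sphere. We may thus regard $g_i'$ as metrics on $S^n$ which converge smoothly to the round metric and are invariant under the deck groups $\Gamma_i$.

The first nonzero eigenvalue of the round sphere has multiplicity $n+1$. So for large $i$, the eigenfunctions of the first $n+1$ nonzero eigenvalues of $g_i'$ span a $\Gamma_i$-invariant space. An $L^2$-orthonormal basis of this space defines a map $f_i:S^n\to\R^{n+1}$ which is equivariant for an orthogonal representation of $\Gamma_i$. For suitable choices of bases, $f_i$ converges smoothly to a multiple of the standard embedding. The pullback of the round metric under $f_i/|f_i|$ is then $\Gamma_i$-invariant, has constant curvature $1$, and converges to the round metric. It descends to the required metric $g''$ on $M_i$.

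\medskip
\noindent\emph{The case $H=-1$.} For large $i$, the curvature of $g_i'$ lies in $[-2,-\frac12]$. By the Heintze--Margulis lemma (see \cite{BK}), some point of $M_i$ has injectivity radius at least $c(n)>0$. Since the diameters are bounded, a subsequence of $(M_i,g_i')$ converges smoothly to a closed manifold of curvature $-1$. Transferring the limit metric to $M_i$ gives $g''$.

\medskip
\noindent\emph{The case $H=0$.} The curvature of $g_i'$ tends to zero and its diameter is bounded. By Gromov's theorem on almost flat manifolds \cite{G1}, $M_i$ is aspherical for large $i$. Since $\Ric_{g_i}\ge0$, the splitting theorem \cite{CG} shows that the universal cover of $(M_i,g_i)$ is the product of a Euclidean space and a closed manifold. The second factor is contractible, so it is a point. Thus $g_i$ is flat, and we take $g''=g_i$.
\end{proof}

\end{document}
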